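\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{Surfaces osculating two circles at each point\\ and the optimal order of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a topological surface in $\R^3$ have contact of order greater than $5$ with two transversal circles at each point. We prove that, locally on an open dense subset and up to inversions, it is a sum of two circles, a product of two circles, or a Darboux cyclide. For a connected smooth surface this holds globally. The number $5$ is optimal. For surfaces spanning $\R^n$, the optimal threshold forcing two families of circular arcs is $4$ if $4\le n\le 7$, and $3$ if $n\ge 8$. The proof uses an analysis of triple roots of the Segre quintic.

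\smallskip
\noindent{\bf Keywords}: circle, Moebius geometry, order of contact, Segre quintic, regularity

\noindent{\bf 2020 MSC}: 51B10, 53A05, 53A20
\end{abstract}

We find how closely a surface must follow two circles at each point in order to contain two families of circular arcs. The analytic surfaces in $\R^3$ which do contain two such analytic families were classified by Pakharev, Skopenkov, and Krasauskas \cite{PS,SK}; see \cite{FLS} for a refinement and \cite{Sch,Ko,Lu} for higher dimensions. We drop three assumptions of this classification: that the surface is analytic, that the circles depend regularly on the point, and that they lie on the surface.

For lines, the passage from contact to containment is the Monge--Salmon--Cayley theorem; see \cite{GZ,Ul} for other curves on algebraic or analytic surfaces. Contact of circles with surfaces was studied by Darboux and Montaldi \cite{Da,Mon}. The closest work is by Kataoka and Takeuchi \cite{KT}. Under nondegeneracy assumptions they characterized $C^5$ surfaces in $\R^3$ carrying families of circles by equations of order five. So for nondegenerate smooth surfaces in $\R^3$ the number $5$ below is implicit in their work. We need neither smoothness nor nondegeneracy, and we find the optimal order in each dimension.

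A \emph{surface} is a nonempty subset $\Phi\subset\R^n$ locally homeomorphic to the plane. Lines count as circles. Two circles through a point are \emph{transversal} if their tangent lines there are distinct. A circle through $p\in\Phi$ has \emph{contact of order $\lambda$} with $\Phi$ at $p$ if
$$\dist(y,\Phi)=O(|y-p|^\lambda)\qquad\text{as $y\to p$ along the circle.}$$
Thus a tangent line to a smooth surface has contact of order $2$. ``Order greater than $m$'' means order $\lambda$ for some real $\lambda>m$. The circle, $\lambda$, and the implied constant may depend on $p$ arbitrarily.

\begin{mainthm}\label{main1}
Suppose that at each point of a surface in $\R^3$ two transversal circles have contact of order greater than $5$ with it. Then each point of some open dense subset of the surface has a neighborhood which a composition of inversions takes into one of the following sets:
\begin{itemize}
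\item[(E)] the pointwise sum $\alpha+\beta$ of two circles $\alpha,\beta\subset\R^3$;
\item[(C)] the stereographic image of the pointwise product $\alpha\cdot\beta$ of two circles in the group $S^3$ of unit quaternions;
\item[(D)] the stereographic image of a section of $S^3$ by a different quadric.
\end{itemize}
If the surface is connected and of class $C^\infty$, then this holds for the whole surface at once.
\end{mainthm}

A \emph{doubly circled patch} is an analytic surface containing two transversal circular arcs through each point, which depend analytically on the point. A surface \emph{spans} $\R^n$ if none of its nonempty open subsets lies in a hyperplane or a hypersphere.

\begin{mainthm}\label{main2}
Set $m=5$ for $n=3$, $m=4$ for $4\le n\le 7$, and $m=3$ for $n\ge 8$.

\emph{(a)} Suppose that a surface spans $\R^n$ (this is not needed for $n=3$), and at each point two transversal circles have contact of order greater than $m$ with it. Then $n\le 7$, and doubly circled patches cover an open dense subset of the surface.

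\emph{(b)} For each $n\ge 3$ there is an analytic surface spanning $\R^n$ which has contact of order $m$ with two transversal circles at each point but contains no doubly circled patch.
\end{mainthm}

So $5$ is optimal in Theorem~\ref{main1}. Example~\ref{ex-dense} shows that for topological surfaces the passage to an open dense subset is necessary too. We do not decide whether the pointwise bound $o(|y-p|^m)$ suffices for nonsmooth surfaces, nor whether $C^1$ suffices for the last assertion of Theorem~\ref{main1}.

The plan of the proof is as follows. First we find a piece of the surface having $m$ derivatives (Lemma~\ref{l-reg}); this settles the case $n\ge8$ (Lemma~\ref{l-nine}). Then we study fields of osculating circles (Lemmas~\ref{l-canal}--\ref{l-focal}) and get an analytic piece (Lemma~\ref{l-analytic}). The hardest case is $n=4$, where one field is not enough for our argument and the two fields have to be played against each other (Lemma~\ref{l-key}). All open subsets below are nonempty.

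We parametrize a circle through a point $p$ by
\begin{equation}\label{eq-circle}
\Gamma(s)=p+\frac{s\tau+s^2\nu}{1+s^2|\nu|^2},\qquad |\tau|=1,\quad \nu\perp\tau .
\end{equation}
Step 3 of the next proof follows the interpolation idea of Journ\'e \cite{Jo}.

\begin{lem}\label{l-reg}
Let $m\ge 3$ be an integer and $\eps>0$. Suppose that at each point of $\Phi$ two transversal circles have contact of order greater than $m$. Then each open subset of $\Phi$ contains a smaller one which, in suitable affine coordinates $(u,v,z)\in\R^2\times\R^{n-2}$, is a graph $z=f(u,v)$ with $f\in C^{m,\mu}$, $\mu>0$. At each point of the graph there are two circles with contact of order greater than $m$, uniformly bounded curvatures, and tangent vectors $\eps$-close to the coordinate vectors $e_1$ and $e_2$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small in terms of $m$.

Step 1: uniform constants. Take an invertible rational matrix $L$, a rational $\lambda\in(m,m+\frac12]$, and a positive integer $M$. Consider the points of $\Phi$ admitting two circles $\Gamma_1,\Gamma_2$ of form~\eqref{eq-circle} with $|\nu|\le M$ and
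$$|L\Gamma_i'(s)-e_i|\le\eps,\qquad \dist(\Gamma_i(s),\Phi)\le M|s|^\lambda\qquad\text{for }|s|\le 1/M.$$
We get countably many closed sets covering $\Phi$. By the Baire theorem one of them contains an open topological disc $D$ inside the given open subset. From now on we use the coordinates given by $L$, and $M$ denotes various constants independent of the point of $D$.

Step 2: a Lipschitz graph. Fix a closed disc $K\subset D$. An \emph{$i$-path with center $p$} is a map $\gamma\colon[-\delta,\delta]\to K$ such that $\gamma(0)=p$ and $\gamma(s)-se_i$ is $\eps$-Lipschitz. For small $\delta$, each point of some open subset of $K$ is the center of both a $1$-path and a $2$-path. Indeed, make a step $s=\pm h$ along $\Gamma_i$, move to a nearest point of $\Phi$, and repeat. Each correction is $O(h^\lambda)=o(h)$, so a subsequence of these polygons converges to an $i$-path as $h\to0$.

The $i$-paths form a compact metric space. For each set from a countable base of its topology, the centers of the paths from the closure of this set form a closed subset of $\Phi$. Take a point $p_0$ of our open subset outside the boundaries of all these closed subsets, for $i=1,2$. Fix a $1$-path $\gamma_1$ and a $2$-path $\gamma_2$ with center $p_0$. By the choice of $p_0$, all points close enough to $p_0$ are centers of $i$-paths arbitrarily close to $\gamma_i$.

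Chords of $i$-paths lie in the cone $C_i=\{se_i+y:|y|\le\eps|s|\}$, and $C_1\cap C_2=\{0\}$. So $\gamma_1,\gamma_2$ are simple arcs meeting only at $p_0$. Let us prove that they cross in $D$. Otherwise by the Schoenflies theorem we can identify $D$ with the plane so that $\gamma_1$ is a horizontal segment and the halves $\gamma_2^-,\gamma_2^+$ of $\gamma_2$ are the left and the right arms of a letter V standing on it. Take $p\in\gamma_1$ slightly to the left of $p_0$ and a $2$-path with center $p$ close to $\gamma_2$. Its positive half follows the right arm, hence meets $\gamma_1\cup\gamma_2^-$ at some $p'\ne p$. If $p'\in\gamma_1$, then $p'-p\in C_1\cap C_2$. If $p'\in\gamma_2^-$, then $p_0-p=(p_0-p')+(p'-p)\in C_1\cap C_2$, because both summands lie in the same convex half of $C_2$. Both cases are impossible.

So $\gamma_1$ and $\gamma_2$ cross, and any two paths close enough to them intersect. Thus for all $p,p'\in\Phi$ near $p_0$ we have $p'-p=se_1+te_2+y$ with $|y|\le\eps(|s|+|t|)$. By invariance of domain, near $p_0$ the surface is the graph of a Lipschitz map $f$ over an open subset of the $(u,v)$-plane.

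Step 3: derivatives. Consider first a function $\phi$ with $|\phi|\le S$ on $[-5,5]^2$. Suppose that each point of $[-1,1]^2$ equals $\gamma_i(0)$ for two plane curves $\gamma_i(s)$, $|s|\le3$, such that $|\gamma_i'-e_i|\le\eps$ and $\phi\circ\gamma_i$ is $\eta$-close to a polynomial of degree at most $m$. These polynomials have coefficients $O(S+\eta)$. Let $P_j$ be the polynomial for the second curve through $(j/m,0)$, $0\le j\le m$, and let $P$ be the one for the first curve through $(u,v)\in[-1,1]^2$. At the intersection of these curves we get $P(j/m-u)=P_j(v)+O(\eps S+\eta)$. Hence
$$\phi(u,v)=P(0)+O(\eta)=\sum_{j=0}^m\ell_j(u)P_j(v)+O(\eps S+\eta),$$
where $\ell_j$ are the Lagrange polynomials for the nodes $j/m$. Drop the monomials of total degree greater than $m$ from the sum. We get a polynomial $R$ with coefficients $O(S+\eta)$ such that
$$|\phi-R|\le C(\theta^{m+1}+\eps)S+C\eta\qquad\text{on }[-5\theta,5\theta]^2$$
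for each $\theta\le1/5$, where $C=C(m)$. Take $\theta$ and $\eps$ so small that $C(\theta^{m+1}+\eps)\le\frac12\theta^{m+1/2}$.

Now consider one component of $f$ and move the origin to any point near the projection of $p_0$. Let $Q$ be a polynomial of degree at most $m$ with the largest coefficient of modulus $\|Q\|$. Since $f$ is Lipschitz, along the projections of our circles $f-Q$ differs from a polynomial in $s$ of degree at most $m$ by at most $M(|s|^\lambda+\|Q\||s|^{m+1})$. Set $r_j=\theta^jr_0$ and $Q_0=0$. Apply the previous paragraph to $\phi(y)=(f-Q_j)(r_jy)$ and set $Q_{j+1}(y)=Q_j(y)+R(y/r_j)$. Denote
$$a_j=r_j^{-\lambda}\sup\nolimits_{[-5r_j,5r_j]^2}|f-Q_j|,\qquad b_j=\sqrt{r_j}\,\|Q_j\|.$$
We can take $\eta=Mr_j^\lambda(1+b_j)$, and thus
$$a_{j+1}\le a_j/2+M(1+b_j),\qquad b_{j+1}\le b_j/2+M\sqrt{r_0}\,(1+a_j+b_j).$$
For small $r_0$ the matrix of this recursion has spectral radius less than $1$. So $a_j$ is bounded, uniformly in the choice of the origin. Thus on each small square of side $r$ the map $f$ is $O(r^\lambda)$-close to a polynomial of degree at most $m$. By the Campanato criterion \cite{Ca} this means that $f\in C^{m,\lambda-m}$.
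\end{proof}

Introduce some notation. A circle has \emph{$(j+1)$-point contact} with a $C^j$ surface if $\dist(\Gamma(s),\Phi)=o(s^j)$. For a graph this means that $H_0=\dots=H_j=0$, where $H_i$ is the $i$-th derivative at $s=0$ of $Z(\Gamma(s))$ and $Z:=z-f(u,v)$.

Lift a point $p\in\R^n$ to the vector $(1,p,|p|^2)\in\R^{n+2}$ or to a nonzero multiple of it. The lift is null for the Lorentz form $\langle\cdot,\cdot\rangle$ given by $(t,p,t')\mapsto|p|^2-tt'$. Circles correspond to $3$-dimensional subspaces, and a surface spans $\R^n$ if the lift of each open subset spans $\R^{n+2}$. Let $x(u,v)$ be a lift of a regular parametrization of the surface. Set $E=\langle x_u,x_u\rangle$, $F=\langle x_u,x_v\rangle$, $G=\langle x_v,x_v\rangle$. The form is positive definite on $x^\perp/\R x$, and the products of $x$ with $x_{uu},x_{uv},x_{vv}$ are $-E,-F,-G$. A subscript $w$ denotes differentiation along a plane vector $w$, which is kept frozen. Set
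$$\Sigma_w=\lin(x,x_u,x_v,x_{ww}),\qquad \Omega=\lin(x,x_u,x_v,x_{uu},x_{uv},x_{vv}).$$
Here $\dim\Sigma_w=4$ for $w\ne0$, because $\langle x,x_{ww}\rangle\ne0$.

Consider the curve $\gamma(s)=x(u+s,\,v+qs+As^2/2+Bs^3/6+Cs^4/24)$. Its osculating circle at $s=0$ depends only on $(q,A)$. Each circle with $3$-point contact not tangent to the $v$-line arises from a unique pair $(q,A)$. It has $4$-point (respectively, $5$-point) contact if and only if $\gamma'''(0)$ (respectively, also $\gamma''''(0)$) lies in $\lin(\gamma(0),\gamma'(0),\gamma''(0))$ for some $B,C$. So $4$-point contact means that
\begin{equation}\label{eq-four}
x_{www}+3Ax_{wv}\in\Sigma_w,\qquad w=(1,q).
\end{equation}
For $q=0$ we write this as
\begin{equation}\label{eq-uuu}
x_{uuu}=ax_{uu}-3Ax_{uv}+b_1x_u+b_2x_v+b_3x,
\end{equation}
and then $B=aA-b_2$. Further, $\gamma''''(0)=x_{uuuu}+6Ax_{uuv}+3A^2x_{vv}+4Bx_{uv}+Cx_v$. If \eqref{eq-uuu} holds identically with $x\in C^4$ and $A\in C^1$, we can differentiate it and eliminate $x_{uuuu}$. Then $5$-point contact means that
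\begin{equation}\label{eq-five}
3A(x_{uuv}+Ax_{vv})+(aA-3A_u-3b_2)x_{uv}\in\Sigma_u .
\end{equation}

\begin{lem}\label{l-nine}
If a surface spans $\R^n$ and has contact of order greater than $3$ with two transversal circles at each point, then $n\le7$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l-reg} with $m=3$. Take a small square of side $r$ in the $(u,v)$-plane and rescale it to the unit one. Before rescaling, the coefficients in relation~\eqref{eq-four} for our circles are locally bounded. So each linear function $\phi$ of the lift satisfies
$$\|\phi_{uuu}\|_{L^2}+\|\phi_{vvv}\|_{L^2}\le C(\eps+Mr)\|\phi\|_{W^{3,2}},$$
where $C$ is absolute and $M$ does not depend on $r,\phi$. On the other hand, by \cite{BH} we have $\|\phi\|_{W^{3,2}}\le C(\|\phi_{uuu}\|_{L^2}+\|\phi_{vvv}\|_{L^2})$ whenever $\phi$ is $L^2$-orthogonal to all polynomials of degree at most $2$ in each variable. For small $\eps$ and $r$ these $9$ linear conditions force $\phi=0$ on the square. Hence $n+2\le9$.
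\end{proof}

Below, jets of $f$ include the point $(u,v)$, and an \emph{analytic function of the jet} is defined on an open subset of the space of jets.

\begin{lem}\label{l-canal}
Let $w$ be a nonvanishing $C^1$ vector field on a $C^4$ graph spanning $\R^n$, $n\ge4$. If $x_{wu},x_{wv},x_{www}\in\Sigma_w$ everywhere, then on an open subset the integral curves of $w$ are circular arcs, and their circles are analytic functions of the $3$-jet of $f$.
\end{lem}

\begin{proof}
By the assumption, $\Sigma_w$ is constant along the integral curves. So it is a $C^1$ function of one parameter labelling them. It is not constant because the surface spans $\R^n$. Its derivative $\Sigma_w\to\R^{n+2}/\Sigma_w$ annihilates the lift of the whole integral curve because $x_u,x_v\in\Sigma_w$. Where the derivative is nonzero, this lift spans at most $3$ dimensions, and the curve is a circular arc.

The condition $x_{wu},x_{wv}\in\Sigma_w$ says that $w$ is a principal direction for each normal vector. Since no open subset is totally umbilic, on some open subset a normal has two distinct principal curvatures. There the direction of $w$ is an analytic function of the $2$-jet. So the osculating circle of the integral curve is an analytic function of the $3$-jet.
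\end{proof}

For a surface in $\R^4$ set
$$\Delta=\det(x,x_u,x_v,x_{uu},x_{uv},x_{vv}),\qquad \Theta(w)=\det(x,x_u,x_v,x_{wu},x_{wv},x_{www}).$$
Up to a nonzero factor, the binary quintic $\Theta$ depends neither on the coordinates nor on the lift. It is due to C.~Segre \cite{Se}, who characterized the Veronese surface by $\Theta\equiv0$; see also \cite{BB}. The next lemma belongs to this classical theory. By a \emph{triple root} we mean a root of multiplicity at least $3$.

\begin{lem}\label{l-segre}
Let $n=4$, $x\in C^4$, and $\Delta\ne0$. A direction is tangent to a circle with $4$-point contact if and only if it is a root of $\Theta$, and then the circle is unique. Write
\begin{equation}\label{eq-uvv}
x_{uvv}=kx_{uu}+hx_{uv}+gx_{vv}+r_1x_u+r_2x_v+r_3x.
\end{equation}
The $u$-direction is a multiple root at each point if and only if we have both \eqref{eq-uuu} and
\begin{equation}\label{eq-uuv}
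x_{uuv}=dx_{uu}+cx_{uv}-Ax_{vv}+l_1x_u+l_2x_v+l_3x.
\end{equation}
In this case the root is triple if and only if $a=3(c-g)$, the circle has $5$-point contact if and only if $A(a-3c+3g)=0$, and
\begin{align}
b_2&=A(a-c+2g)-A_u,\label{eq-I1}\\
c_u&=ac-c^2+b_1-l_2-3A_v+A(3d-2h),\label{eq-I2}\\
2Ak&=a_v-d_u-cd-l_1.\label{eq-I3}
\end{align}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq-four}. Take the linear function vanishing on $x,x_u,x_v$ and equal to $q^2,-q,1$ on $x_{uu},x_{uv},x_{vv}$. Its value on $x_{uuu}+3qx_{uuv}+3q^2x_{uvv}+q^3x_{vvv}$ is $\Theta(1,q)/\Delta$. The terms of degrees $0$ and $1$ in $q$ vanish exactly when \eqref{eq-uuu} and \eqref{eq-uuv} hold, and the next term is $(a-3c+3g)q^2$. Compute $x_{uuuv}$ from \eqref{eq-uuu} and from \eqref{eq-uuv}. Comparing the coefficients at $x_{vv},x_{uv},x_{uu}$, we get \eqref{eq-I1}--\eqref{eq-I3}. By \eqref{eq-uuv} and \eqref{eq-I1} the left-hand side of \eqref{eq-five} equals $-2A(a-3c+3g)x_{uv}$ modulo $\Sigma_u$.
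\end{proof}

For $n=3$ we use the classical fact that a circle of a two-parameter family has four focal points; cf.\ the degree count in \cite{Ul}.

\begin{lem}\label{l-focal}
Consider a $C^1$ field of circles having $5$-point contact with a $C^5$ graph in $\R^3$.

\emph{(a)} If the contact is $6$-point everywhere, then short arcs of the circles lie on the graph.

\emph{(b)} Suppose that the field is included in a family of such fields, of class $C^1$ in $(u,v,t)$, and each circle has nonzero derivative in $t$. Then the contact is $6$-point everywhere.
\end{lem}

\begin{proof}
Let $\xi(s),\tilde\xi(s)$ be two of the derivatives $\Gamma_u(s),\Gamma_v(s),\Gamma_t(s)$. We claim that if $\det(\Gamma',\xi,\tilde\xi)=o(s^4)$, then this determinant vanishes for all small $s$. Inversions and reparametrizations of the circles multiply it by a nonvanishing factor, so we may assume that the given circle is a line. Then $\nu=0$ in \eqref{eq-circle}, hence $\Gamma'=\tau$ and $\xi=\dot p+s\dot\tau+s^2\dot\nu$. The determinant is a polynomial of degree at most $4$, and the claim follows.

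The functions $H_0,\dots,H_4$ are $C^1$ on the space of triples $(p,\tau,\nu)$ and vanish on our family. Their derivatives along the family are the derivatives of $dZ(\xi(s))$ of orders $0,\dots,4$ at $s=0$. Thus $dZ(\xi(s))=o(s^4)$, while $dZ(\Gamma'(s))=H_5s^4/24+o(s^4)$. The vectors $\Gamma_u(0),\Gamma_v(0)$ project to $e_1,e_2$, and $\Gamma_t(0)=0$. Computing in the coordinates $(u,v,Z)$ we get
$$\det(\Gamma',\Gamma_u,\Gamma_v)=H_5s^4/24+o(s^4),\qquad \det(\Gamma',\Gamma_t,\Gamma_u)=o(s^4),\qquad\det(\Gamma',\Gamma_t,\Gamma_v)=o(s^4).$$

(a) By the claim, the map $(u,v,s)\mapsto\Gamma(s)$ has constant rank $2$ near $s=0$. So locally its image coincides with the image of the plane $s=0$, which is the graph.

(b) We have $\Gamma_t=s\tau_t+s^2\nu_t+O(s^3)$, where the first nonzero coefficient is orthogonal to $\tau$. So $\Gamma'$ and $\Gamma_t$ are independent for small $s\ne0$. By the claim, $\Gamma_u$ and $\Gamma_v$ lie in their span. Hence $H_5=0$.
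\end{proof}

\begin{lem}\label{l-analytic}
Under the assumptions of Theorem~\ref{main2}(a) with $n\le7$, each open subset of the surface contains an analytic one carrying two transversal analytic fields of circles with $(m+1)$-point contact.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l-reg}. Let us find, on an open subset, a field of circles with $(m+1)$-point contact and $|q|\le2\eps$ which is an analytic function of the $(m-1)$-jet $J$ of $f$.

The triples $(J,q,A)$ with $|q|\le2\eps$ for which the circle $(q,A)$ has $m$-point contact form a semialgebraic set. Decompose it into finitely many cylindrical analytic cells \cite[\S9.1]{BCR}. In each cell, $J$ runs through an analytic submanifold $S$; then $q$ is either an analytic function of $J$ or runs through an open interval depending continuously on $J$; and the same holds for $A$ with respect to $(J,q)$. The first circles from Lemma~\ref{l-reg} belong to the same cell for a dense set of points in some open subset. Since $S$ is locally closed, $J\in S$ on a smaller open subset. Consider the following $4$ cases.

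Case 1: both $q$ and $A$ are functions of $J$. Extend them locally from $S$ to the space of jets. For the resulting field, $H_m$ is continuous and vanishes on a dense set. So this is the required field.

Case 2: $n=3$, and $q$ or $A$ runs through an interval. Choose analytic functions $q(J,t),A(J,t)$ with values in the cell and $(q_t,A_t)\ne0$. Since $J$ is $C^1$ in $(u,v)$, Lemma~\ref{l-focal}(b) shows that a fixed $t$ gives the required field.

Case 3: $n\ge4$, and only $A$ runs through an interval. By \eqref{eq-four}, Lemma~\ref{l-canal} applies and gives the required field.

Case 4: $n\ge4$, and $q$ runs through an interval. By \eqref{eq-four}, $x_{www}\in\Omega$ for infinitely many directions $w$. So all third derivatives of $x$ lie in $\Omega$, and $\Omega$ is constant on an open subset. Since the surface spans $\R^n$, we get $n=4$, $\Delta\ne0$, and $\Theta\equiv0$. By Lemma~\ref{l-segre}, the circles with $4$-point contact and $q=0$ have $5$-point contact. By \eqref{eq-uuu} they are analytic functions of $J$.

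Interchanging $u$ and $v$, we get a second such field, transversal to the first one. The equations $H_m=0$ for the two fields have the form $D^mf(w_j,\dots,w_j)=R_j$, $j=1,2$, where $w_j,R_j$ are analytic functions of $J$ and the vectors $w_1,w_2$ are independent. So $\phi=f$ solves the system
$$D^m\phi(w_1,\dots,w_1)+iD^m\phi(w_2,\dots,w_2)=R_1+iR_2$$
for a $\mathbb{C}^{n-2}$-valued map $\phi$, in which $w_j,R_j$ are evaluated at the jet of $\mathrm{Re}\,\phi$. As a real system it is elliptic: its principal symbol has determinant $((w_1\cdot\zeta)^{2m}+(w_2\cdot\zeta)^{2m})^{n-2}$. Each $C^{m,\mu}$ solution of an analytic elliptic system of order $m$ is analytic \cite[\S\S6.7--6.8]{Mor}; cf.\ \cite{KT}. So $f$ and both fields are analytic.
\end{proof}

The next lemma is the key one for $n=4$. Notice that the equality $A=0$ in \eqref{eq-uuu} is a geometric condition: the circle with $4$-point contact is the osculating circle of the $u$-line.

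\begin{lem}\label{l-key}
Let an analytic surface in $\R^4$ with $\Delta\ne0$ and $\Theta\not\equiv0$ be analytically foliated by circular arcs. Suppose that the $u$-lines are transversal to the arcs and their direction is a triple root of $\Theta$ at each point. Then $A\equiv0$.
\end{lem}

\begin{proof}
Assume that $A\not\equiv0$. We first choose better coordinates. Parametrize the surface anew so that the arcs are $u=\mathrm{const}$ and $x(u,v)$ is a quadratic polynomial in $v$. We shrink the range of $u$ when necessary and allow $v$ to be any complex number. Write $\Theta(1,q)=\sum_{j=0}^4\Theta_jq^j$. The substitution $x\mapsto v^2x(u,1/v)$ replaces $\Theta_j$ by $\pm v^{8-2j}\Theta_j(u,1/v)$, hence $\deg_v\Theta_j\le8-2j$.

The triple root $q_0$ is the only multiple root of $\Theta(1,q)$, so it is rational in $v$. If $\Theta_4\ne0$, then by the degree bounds $q_0$ is a polynomial in $v$ of degree at most $2$. If $\Theta_4\equiv0$, the same follows from $\Theta_3q_0^3=-\Theta_0$. So $dv/du=q_0$ is a Riccati equation, and its flow consists of fractional linear maps. Thus we may assume that $x$ is quadratic in $v$ and the triple root is again the $u$-direction.

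Now we have \eqref{eq-uuu}, \eqref{eq-uvv}--\eqref{eq-I3}, $a=3(c-g)$, and $x_{vvv}=0$. Hence
\begin{equation}\label{eq-Delta}
\Delta_u/\Delta=a+c+g=4c-2g,\qquad \Delta_v/\Delta=d+h,\qquad \Theta(1,q)=3\Delta q^3(d-h+kq).
\end{equation}
Compute $x_{uuvv}$ from \eqref{eq-uvv} and from \eqref{eq-uuv}, compare the coefficients at $x_{vv}$, and then add \eqref{eq-I2}:
\begin{align}
g_u&=cg-g^2+l_2-A_v-A(d-h),\label{eq-I4}\\
(c+g)_u&=2c^2-2cg-g^2+b_1-4A_v+A(2d-h).\label{eq-main}
\end{align}

Let us study the poles of the coefficients in $v$. By the Cramer rule each coefficient is a polynomial divided by $\Delta$. If a vector $y$ is quadratic in $v$, then $y\wedge y_v$ has degree at most $2$, and $y\wedge y_v\wedge y_{vv}$ does not depend on $v$. So $\Delta,c\Delta,g\Delta$ have degree at most $4$, $A\Delta$ has degree at most $6$, and $k\Delta$ does not depend on $v$. After a fractional linear change of $v$ we have $\deg\Delta=4$. We may assume that the roots of $\Delta$ have constant multiplicities and are analytic in $u$.

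Let a bar denote the value of the numerator at a root of $\Delta$. The adjugate of a singular matrix has rank at most $1$, hence so does
$$\begin{pmatrix}\bar a&-3\bar A&0&\bar b_1\\ \bar d&\bar c&-\bar A&\bar l_1\\ \bar k&\bar h&\bar g&\bar r_1\end{pmatrix}.$$
The minors give $\bar A=0$ and then $\bar a\bar c=\bar a\bar g=\bar c\bar g=0$. Since $\bar a=3(\bar c-\bar g)$, we obtain
\begin{equation}\label{eq-bar}
\bar A=\bar a=\bar c=\bar g=0,\qquad \bar d\bar h=\bar b_1\bar d=\bar b_1\bar h=0,\qquad \bar d+\bar h=\Delta_v .
\end{equation}
Taking the products of \eqref{eq-uuu}, \eqref{eq-uuv}, \eqref{eq-uvv} with $x$, we also see that
\begin{equation}\label{eq-EFG}
(c-g)E-AF,\qquad dE+cF-AG,\qquad kE+hF+gG\qquad\text{have no poles.}
\end{equation}
Consider the following $3$ cases.

Case 1: all roots of $\Delta$ are simple. By \eqref{eq-bar}, the functions $A,c,g,b_1$ have no poles, and at each root exactly one of $d,h$ has a pole. By \eqref{eq-main}, $A$ vanishes at all $4$ roots. But $A$ is a polynomial of degree at most $2$, a contradiction.

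Case 2: $\Delta$ has a multiple root, and $k\ne0$. Since $k\Delta\ne0$, the subspaces $P=\lin(x,x_v,x_{vv})$ and $P'=\lin(x_u,x_{uv},x_{uvv})$ are complementary. They do not depend on $v$. At the multiple root $\bar d=\bar h=0$ by \eqref{eq-bar}, hence $E=0$ by \eqref{eq-EFG}. Since $x$ and $x_u$ are independent, the root is not real. Thus $\Delta=\pm\rho^2$ for a real quadratic polynomial $\rho$ without real roots.

At a root $v_0(u)$ the function $k$ has a double pole, while $A,a,c,g,d,h$ have at most simple poles. So does $b_1$ by \eqref{eq-uuu}, because $x,x_u,x_v$ are independent. The vector $x_{uuv}-(d/k)x_{uvv}$ has no pole, and its coefficients at $x_{uv},x_{vv}$ in the independent system $x,x_u,x_v,x_{uv},x_{vv}$ are $c-dh/k$ and $-A-dg/k$. So $c$ and $A$ have no poles. By \eqref{eq-Delta}, the residue of $g$ equals $v_0'$. The double poles in \eqref{eq-main} give $(v_0')^2=-(v_0')^2$. So $g$ has no poles either, and $c,g$ depend on $u$ only. Multiplying $x$ by a function of $u$ we make $g=0$, and then changing the parameter $u$ we make $c=0$. Now $a=0$, $\Delta_u=0$, and
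$$b_2=-A_u,\qquad l_2=A_v+A(d-h),\qquad b_1=4A_v-A(2d-h).$$

Let $y$ be the projection of $x_{uu}$ to $P'$ along $P$. It is quadratic in $v$. Projecting \eqref{eq-uuv} we get $y_v=dy+l_1x_u$. By \eqref{eq-uvv}, $y-x_{uu}\in\lin(x,x_v)$. Comparing the coefficients of $y_v$ at $x_{vv}$ and $x_v$ we find
$$y=x_{uu}+Ax_v-\mu x,\qquad\text{where }\mu=l_2+A_v-Ad=2A_v-Ah.$$
By \eqref{eq-uuu}, $y_u=-2Ax_{uv}+(b_1-\mu)x_u$ modulo $x$. The product of \eqref{eq-uuu} with $x$ gives $E_u=-2AF$, that is, $\langle y,x_u\rangle=0$. Also $\langle y,x\rangle=-E$. Differentiating these two equalities in $u$ and $v$ respectively, we get $\langle y,x_{uu}\rangle=AE_v+(\mu-b_1)E$ and $\langle y,x_v\rangle=dE-E_v$. Therefore the real polynomial $N=\langle y,y\rangle$ satisfies
$$N=(2\mu-b_1+Ad)E=3A(d-h)E,\qquad N_v=2dN.$$
Let us show that $d=h$. If $N\equiv0$, this follows from the first equation. Otherwise by the second one all roots of $N$ are roots of $\rho$. Moreover $\deg N=4$, because $d=2/v+O(v^{-2})$ by \eqref{eq-Delta} and the bound $\deg\Theta_3\le2$. So $N$ is proportional to $\Delta$, and $2d=\Delta_v/\Delta=d+h$ again.

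Thus $d=h=\rho_v/\rho$, $d_u=0$, and $(y/\rho)_v=l_1x_u/\rho$. By \eqref{eq-uvv}, up to a nonzero factor depending on $u$ only, $y/\rho$ equals $\rho x_{uvv}-\rho_vx_{uv}-\rho r_1x_u$. The derivative of the latter vector in $v$ is $-(\rho_{vv}+\rho r_1)x_{uv}-(\rho r_1)_vx_u$. Hence $\rho r_1=-\rho_{vv}$ does not depend on $v$, and $l_1=0$. Now \eqref{eq-I3} gives $Ak=0$, a contradiction.

Case 3: $\Delta$ has a multiple root, and $k\equiv0$. Now $V=P+P'$ has dimension $5$. Let $\sigma$ be the image of $x_{uu}$ in the line $\R^6/V$, and let $\kappa$ be the determinant of $x_u,x_{uv}$ in the plane $V/P$. These are real quadratic polynomials, and in suitable bases $\Delta=\sigma\kappa$. We have $d=\sigma_v/\sigma$, $h=\kappa_v/\kappa$, and $\kappa x_{uvv}-\kappa_vx_{uv}+\kappa_{vv}x_u\in P$. Differentiating the latter relation in $u$ and reducing modulo $V$ we get
$$\kappa\sigma_{vv}-\kappa_v\sigma_v+\kappa_{vv}\sigma=0.$$
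Hence the multiple root $v_0(u)$ of $\Delta$ is a common root of $\sigma,\kappa$ and a double root of one of them. It is a simple root of the other, since otherwise $d=h$ and $\Theta\equiv0$. In particular, all roots of $\Delta$ are real.

If $v_0$ is a double root of $\kappa$, consider the other root of $\sigma$. There $\bar d\ne0$, so $E=0$ by \eqref{eq-bar} and \eqref{eq-EFG}. But there $\kappa\ne0$, so $x,x_u$ are independent and $E>0$, a contradiction.

Let $v_0$ be a double root of $\sigma$. Since $\kappa_v\ne0$ at $v_0$, we have $x_u\notin P$ and $EG-F^2>0$ there. Denote residues at $v_0$ by hats, so that $\hat d=2$ and $\hat h=1$. By \eqref{eq-EFG} the poles of $g,c,A$ are at most simple, and
$$\hat g=-\frac FG,\qquad \hat c=\frac{EF}{EG-F^2}=-t\hat g\quad\text{with }t=\frac{EG}{EG-F^2}\ge1,\qquad \hat A=\frac{2E+\hat cF}{G}>0.$$
By \eqref{eq-uuu} the pole of $b_1$ is at most simple as well. By \eqref{eq-Delta}, $3v_0'=2\hat g-4\hat c$. The double poles in \eqref{eq-main} give $v_0'(\hat c+\hat g)=2\hat c^2-2\hat c\hat g-\hat g^2+7\hat A$. Hence $21\hat A=(5-4t-10t^2)\hat g^2\le0$, a contradiction.
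\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(a) By Lemma~\ref{l-nine}, $n\le7$. It suffices to find a doubly circled patch in the analytic piece given by Lemma~\ref{l-analytic}. For $n=3$ this is Lemma~\ref{l-focal}(a).

Let $4\le n\le7$. Take one of the two fields of circles and choose analytic coordinates such that the circles are tangent to the $u$-lines. We have \eqref{eq-uuu} and \eqref{eq-five}. Consider the following $2$ cases, shrinking the piece when necessary.

Case 1: $A\equiv0$. By \eqref{eq-five}, either $b_2\equiv0$ or $x_{uv}\in\Sigma_u$ identically. Then the $u$-lines are circular arcs, by \eqref{eq-uuu} or by Lemma~\ref{l-canal} respectively.

Case 2: $A\ne0$. Then \eqref{eq-five} gives a relation of form~\eqref{eq-uuv}. Assume that $\dim\Omega$ is constant. Modulo $\Omega$, the vector $x_{uuuv}$ equals $-3Ax_{uvv}$ by \eqref{eq-uuu} and $-Ax_{uvv}$ by \eqref{eq-uuv}. So $x_{uvv}\in\Omega$. Thus $\Omega$ does not depend on $u$, and $x_{uuvv}\in\Omega$. Differentiating \eqref{eq-uuv} in $v$ we get $x_{vvv}\in\Omega$. So $\Omega$ is constant, hence $n=4$ and $\Delta\ne0$. By Lemma~\ref{l-segre}, the $u$-direction is a triple root of $\Theta$.

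If both fields fall under Case 1, we are done. Otherwise $n=4$ and $\Theta\equiv0$. Indeed, if exactly one field falls under Case 2, this follows from Lemma~\ref{l-key}; if both do, the quintic has two distinct triple roots. Now by Lemma~\ref{l-segre} each direction is tangent to a unique circle with $4$-point contact. The curves on the surface having these circles as osculating ones are the solutions of an analytic equation $v''=A(u,v,v')$. Take any analytic foliation by solutions for the $u$-lines. Then $A=0$, and $b_2=0$ by \eqref{eq-I1}. So the leaves are circular arcs, as in \cite{Se}. Two transversal foliations of this kind give the required patch.

(b) For $n=3$ take the cylinder $(u,\cosh u,v)$ with small $|u|$. At $u=0$ the conic having $5$-point contact with the catenary is the ellipse $3X^2+(Y-4)^2=9$. The cylinder over this ellipse contains two transversal circles through $(0,1,v)$, with tangent vectors $(1,0,\pm\sqrt2)$. By continuity, for small $|u|$ the cylinder over the osculating conic contains two transversal circles through $(u,\cosh u,v)$ as well. They have contact of order $5$ with our surface. Since $u$ and $\cosh u$ are algebraically independent, $u$ is constant on each circular arc lying on the surface. So there are no doubly circled patches.

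For $n=4$ take the surface $(u,v,uv,u^2e^u)$ near the origin. At the origin $\Delta\ne0$ and $\Theta(1,q)=3\Delta(q^2-1)$. The two simple real roots persist nearby and give two transversal circles with contact of order $4$. Again $u$ is constant on each circular arc on the surface.

For $n=7$ and $n=5$ take stereographic projections of small pieces of the spherical surface
$$(z_1,z_2,z_3,z_4)=\bigl(e^{i(v+a_1u)},e^{i(v+a_2u)},e^{i(v+a_3u)},e^{ia_4u}\bigr)$$
and of the surface $(z_1,z_2,z_3)$. Here $(a_1,a_2,a_3)=(1,\sqrt2,-1-\sqrt2)$ and $a_4^2=3+\sqrt2$. The $v$-lines are circles. The lift $x=(1,z)$ satisfies $x_{uuu}=-a_4^2x_u-a_1a_2a_3x_v$, which has form~\eqref{eq-uuu}. So the osculating circles of the $u$-lines have contact of order $4$. The real components of the lift are linearly independent, so the surface spans $\R^n$. Since $z_1/z_2$ and $z_1/z_3$ are algebraically independent functions of $u$, once more $u$ is constant on each circular arc.

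For $n=6$ let $z(u)\in\mathbb{C}^3$ be a curve whose velocity moves on the unit sphere under the force $iz$:
$$|z'|=1,\qquad z'''=\psi z'+iz,\qquad \psi=-|z''|^2-iz\cdot z',$$
where the dot is the real scalar product. Choose initial values $z,z',z''$ independent over $\mathbb{C}$ with $z'\cdot z''=0$ and $z\cdot z'\ne0$. Take a small piece of the surface $p=e^{iv}z(u)$. The $v$-lines are circles, and $x=(1,p,|p|^2)$ satisfies $x_{uuu}=\psi x_u+x_v$. So the $u$-lines are not circles, but their osculating circles have contact of order $4$. By the choice of the initial values, $x_{uuv}$, $x_{uvv}$, and the six generators of $\Omega$ form a basis of $\R^8$. So the surface spans $\R^6$, and \eqref{eq-four} forces $q=0$. Thus each circular arc on the surface is a $v$-line.

For $n\ge8$ take any analytic surface spanning $\R^n$. The osculating circles of the coordinate lines have contact of order $3$, and by Lemma~\ref{l-nine} there are no doubly circled patches.
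\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By \cite[Main Theorem~1.1]{SK}, announced in \cite{PS}, a composition of inversions takes each small doubly circled patch in $\R^3$ into one of the sets (E), (C), (D). So the first assertion follows from Theorem~\ref{main2}(a).

Let $\Phi$ be connected and of class $C^\infty$. The lifts of (E) and (C) are images of $\alpha\times\beta\cong\R P^1\times\R P^1$ under maps of bidegree $(2,2)$. Hence each small patch lies in an algebraic surface of degree at most $8$. For $p\in\Phi$ consider the polynomials on $\R^3$ whose restriction to $\Phi$ has zero Taylor series at $p$. They form a prime ideal of height at most $1$. The points where it contains a nonzero polynomial of degree at most $e$ form a closed set, which is the whole $\Phi$ for $e=8$. So the ideal is generated by an irreducible polynomial $P_p$, and the set $U$ where $\deg P_p$ takes its maximal value $e$ is open.

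Near a point of $U$, the line $\R\cdot P_p$ is the kernel of a jet map of some fixed finite order on the polynomials of degree at most $e$. So this line depends smoothly on $p\in U$. It is locally constant on the patches, which are dense; hence it is locally constant on $U$. Thus for $p_0\in U$ the closed set where $P_{p_0}|_\Phi$ has zero Taylor series is also open. So $P_{p_0}$ vanishes on $\Phi$, and $\Phi$ lies in the Zariski closure of any one patch.

We may assume that this patch lies in (E), (C), or (D). In the last case we are done. In the first two cases let $X$ be the Zariski closure of its lift in the complex quadric of $\mathbb{C}P^4$. If the parametrization of $X$ by $\alpha\times\beta$ is not birational, then $\deg X\le4$. By Klein's theorem each surface in a smooth $3$-dimensional quadric is cut out by one equation, here of degree at most $2$. So $\Phi$ lies in a set of type (D). If the parametrization is birational, then all real points of $X$ outside an algebraic curve come from real points of $\alpha\times\beta$. Since $\alpha\times\beta$ is compact, its image contains the whole $\Phi$.
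\end{proof}

\begin{exmp}\label{ex-dense}
The last assertion of Theorem~\ref{main1} fails for topological surfaces, even with contact of all orders. Let $\phi\colon(0,1)\to\R$ vanish on the Cantor set. Over each gap of length $3^{-j}$ let its graph be a half-ellipse of height $(-1)^j/j$. Then $\phi$ is continuous, and the cylinder $(u,\phi(u),v)$ is a connected surface. It lies in no algebraic surface, because it contains pieces of infinitely many distinct quadrics. Through a point over a gap the surface contains a ruling and a transversal circular arc. For $u$ in the Cantor set take the ruling and the line $(u,s,v)$. There is a gap of length $3^{-j}$ within distance $3^{1-j}$ from $u$ for each $j$. Taking the largest $j\le1/|s|$ with $(-1)^js>0$, we see that the distance from $(u,s,v)$ to the surface is $O(3^{-1/|s|})$.
\end{exmp}

\end{document}
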